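# Hyper-Kähler geometries with finite off-shell N=8 supermultiplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which four-dimensional hyper-Kähler σ-models in $d=1$ have an off-shell $N=8$ formulation with finitely many fields and manifest $Sp(2)$ R-symmetry. Near a generic point, such a formulation exists if and only if the twistor space carries a real holomorphic foliation by curves lying in its fibres. If the least degree of such a foliation is $k\ge3$, the smallest multiplet has exactly $8k+8k$ components. Gibbons–Hawking metrics satisfy the criterion, and so do some metrics with no triholomorphic isometry and no Killing spinor of any valence. Generic local metrics and non-flat compact targets, such as K3, have no such formulation.

## Introduction

In supersymmetric mechanics the choice of an off-shell multiplet limits the geometry of the target space. With four supercharges, nonlinear multiplets reach every hyper-Kähler metric locally [1]. With eight supercharges less is known. Burdík, Krivonos and Shcherbakov [2], following [3], obtained $N=8$ models for all Gibbons–Hawking metrics by dualizing a constant in the $(\mathbf3,\mathbf8,\mathbf5)$ multiplet. They left open whether the resulting hypermultiplet is off shell, and when such multiplets exist in general.

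Harmonic and projective superspace describe arbitrary hyper-Kähler metrics, but use infinitely many auxiliary fields [4,5]. Finite formulations are known for special metrics. The $\mathcal O(2j)$ multiplets [5] give metrics with a Killing spinor [5,6]. The relaxed hypermultiplet [7] has self-couplings related to those of the tensor multiplet [8], and a nonlinear version of the tensor multiplet was used in [9]. The negative results known to us concern free fields or restricted ansätze [4,10,11]. Most recently, Hulík and Grassi [11] proved that algebraic bosonic auxiliary fields close at most five supersymmetries of the free hypermultiplet.

Here we allow any finite set of auxiliary fields, with arbitrary nonlinear and higher-derivative couplings. The existence of an $Sp(2)$-covariant formulation turns out to be governed by a *polarization*, which is a real holomorphic Lagrangian distribution along the fibres of the twistor space. Section 2 constructs an off-shell model from any integrable polarization. Section 3 recovers a polarization from any covariant off-shell model. For four-dimensional targets integrability is automatic, so the criterion is necessary and sufficient. Section 4 applies it and answers the question of [2].

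One complex fermion illustrates the idea. The action
$$S=\int dt\,(\bar\psi\dot\psi-\bar FF),\qquad q\psi=F,\quad q\bar F=\dot{\bar\psi},\quad q\bar\psi=qF=0, \tag{1}$$
has $N=2$ supersymmetry, generated by $q$ and its conjugate. On shell $q$ vanishes, and $\psi$ and $\bar\psi$ are on the same footing. Off shell, a constant $\psi$ is the variation of a configuration with constant $F$, while a constant $\bar\psi$ is not the variation of anything. The auxiliary fields therefore select half of the fermionic zero modes. In a σ-model this half must vary holomorphically over the twistor space.

## 1. Describing the N=8 hyper-Kähler σ-model

Let $X$ be a connected hyper-Kähler manifold of dimension $4n$. Its complexified tangent bundle is $H\otimes E$, with frame $e_{iA}$. Here $H=\mathbb C^2$ is trivial, while $E$ has rank $2n$ and carries parallel symplectic and quaternionic structures.

The indices $\alpha,\beta=1,\dots,4$ refer to $Sp(2)=Spin(5)$, with invariant form $\Omega_{\alpha\beta}$. The fermions $\psi^A_\alpha$ have $8n$ real components. We absorb factors of $i$ into odd quantities, so that all coefficients are real in a real basis. The standard model [12] has the action
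$$S_X=\int dt\Big[\tfrac12|\dot x|^2-\tfrac12\langle\psi,\nabla_t\psi\rangle+R(\psi,\psi,\psi,\psi)\Big], \tag{2}$$
whose last term is the usual curvature coupling. Its supersymmetries are
$$Q_{i\alpha}x=\psi_\alpha^Ae_{iA},\qquad \nabla_{i\alpha}\psi^A_\beta=2\Omega_{\alpha\beta}\varepsilon_{ij}\dot x^{jA}, \tag{3}$$
where $\nabla_{i\alpha}$ is the covariant variation. On shell they obey
$$\{Q_{i\alpha},Q_{j\beta}\}=2\varepsilon_{ij}\Omega_{\alpha\beta}\,\partial_t . \tag{4}$$
Solutions of (2) correspond one-to-one to $X$-valued $N=8$ superfields whose spinor derivative has the form $D_{i\alpha}x=\psi^A_\alpha e_{iA}$ [12].

A **finite formulation** on an open subset of $X$ consists of finitely many additional bosonic and fermionic fields $a$, an action $S$, and transformations $Q_{i\alpha}$. The fields $a$ are unconstrained and take values in a vector bundle. The Lagrangian and the transformations are real-analytic in $x,\psi,a$ and finitely many time derivatives, near the *vacua* $x=\mathrm{const}$, $\psi=a=0$. We require three properties.

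1. The algebra (4) holds identically, and $S$ is invariant.
2. The difference $S-S_X$ is at least quadratic in $a$. At each vacuum, the kinetic operator of $a$ has an inverse which is again a differential operator.
3. When $a=0$ and $x,\psi$ solve the equations of (2), the transformations reduce to (3) and $Q_{i\alpha}a=0$.

The second property says that the fields $a$ are auxiliary and have been shifted to vanish on shell. The formulation is **covariant** if $Sp(2)$ also acts linearly on $a$, preserving $S$ and rotating the supercharges. This is the rotation group left by reduction from six dimensions.

Each $u=(1,\zeta)\in H$ defines a complex structure on $X$ with $T^{0,1}=u\otimes E$. Together these make $Z=X\times\mathbb P^1$ a complex manifold, the twistor space [13]. The bundle $E$ is holomorphic on $Z$, and the tangent bundle along the fibres is $E(1)=E\otimes\mathcal O(1)$. The fibres carry an $\mathcal O(2)$-valued symplectic form $\omega$, and $Z$ has a real structure covering $\zeta\mapsto-1/\bar\zeta$. Sections of $\mathcal O(j)$ are glued by $s_0=\zeta^js_\infty$.

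A **polarization** is a holomorphic Lagrangian subbundle $L\subset E$ on $Z$ which is invariant under the real structure. Its **degree** is $k=-\deg L|_{\{x\}\times\mathbb P^1}$. It is **integrable** if $L(1)$ is tangent to a foliation.

For $n=1$ every polarization is integrable. It is then spanned by a spinor $\kappa^A(x,u)$, which is a homogeneous polynomial of degree $k$ in $u$, has no zeros for $u\neq0$, and obeys
$$\kappa_B\,u^i\nabla_{e_{iA}}\kappa^B=0 . \tag{5}$$
The quaternionic structure of $E$ restricts to $L\cong\mathcal O(-k)$, so $k$ is odd.

## 2. Constructing an off-shell model from a polarization

Let $L$ be an integrable polarization of degree $k$. We work near the twistor line $\ell$ of a point of $X$. The use of a twistor generating function as a Lagrangian comes from [5,13]. The relaxation of constraints is a nonlinear version of that in [7].

**The leaf space and its relaxation.** Cover $\mathbb P^1$ by the discs $|\zeta|<2$ and $|\zeta|>1/2$. Over the first disc choose $n$ functions $\eta_0$ which label the leaves. Since the leaves are Lagrangian, the Poincaré lemma along them gives $\omega=d(\chi_0\cdot d\eta_0)$, with $d$ taken at fixed $\zeta$. The real structure supplies coordinates $\eta_\infty,\chi_\infty$ over the second disc. The gluing of $Z$ is then
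$$\eta_\infty=f(\eta_0,\zeta),\qquad \chi_0\cdot d\eta_0-\zeta^2\chi_\infty\cdot d\eta_\infty=dG(\eta_0,\zeta). \tag{6}$$
The first equation defines the leaf space $Y\to\mathbb P^1$. The normal bundle of $\ell$ in $Y$ is $T=(E/L)(1)$, of rank $n$ and degree $k+n$.

Put $r=\dim H^1(\ell,T(-4))$. Represent a real basis of this space by $\mathcal O(-4)$-valued vector fields $w_1,\dots,w_r$ along the fibres of $Y$, defined over the annulus. Introduce coordinates $\xi^\rho$ on $\mathcal O(4)^{\oplus r}$. Define a larger space $Y'$ by regluing the two halves of $Y\times_{\mathbb P^1}\mathcal O(4)^{\oplus r}$ according to
$$z_\infty=\exp(\xi^\rho w_\rho)\,z_0,\qquad z_0,z_\infty\in Y. \tag{7}$$
We choose the $w_\rho$ so that conjugation reverses the sign of $\xi^\rho w_\rho$. Then $Y'$ inherits a real structure.

The normal bundle $T'$ of $\ell$ in $Y'$ is an extension $0\to T\to T'\to\mathcal O(4)^{\oplus r}\to0$. By construction, the connecting map $H^0(\mathcal O^{\oplus r})\to H^1(T(-4))$ is onto. Hence
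$$H^1(T'(-j))=0\qquad\text{for all }j\le4. \tag{8}$$
The same holds along nearby sections, and these sections form a manifold [14].

**The multiplet.** Take $D_{i\alpha}=\partial/\partial\theta^{i\alpha}+\varepsilon_{ij}\Omega_{\alpha\beta}\theta^{j\beta}\partial_t$, with $\varepsilon_{12}=1$. A superfield is *analytic* if it is holomorphic in $\zeta$ and annihilated by $u^iD_{i\alpha}$. Over the two discs it is a function of $(t_0,\vartheta,\zeta)$ and of $(t_\infty,\vartheta/\zeta,1/\zeta)$ respectively, where
$$\vartheta^\alpha=\theta^{2\alpha}-\zeta\theta^{1\alpha},\qquad t_0=t-\Omega_{\alpha\beta}\theta^{1\alpha}\vartheta^\beta,\qquad t_\infty=t_0-\vartheta^2/\zeta,$$
and $\vartheta^2$ denotes $\Omega_{\alpha\beta}\vartheta^\alpha\vartheta^\beta$.

Our first superfield is a real analytic section $(z_0,z_\infty,\xi)$ of $Y'$. At order $\vartheta^0$ it is a time-dependent ordinary section. At order $j\geq1$ in $\vartheta$, the gluing condition equates a Čech coboundary of $T'(-j)$ with a polynomial in lower coefficients and their time derivatives. By (8) this equation can always be solved. Its general solution contains an arbitrary function of $t$ with values in $H^0(T'(-j))\otimes\Lambda^j\mathbb C^4$.

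These functions are the components, and we assign them weight $j$. They are unconstrained, and a triangular redefinition makes them real. Supersymmetry preserves analyticity and the gluing. It therefore acts on the components by local transformations obeying (4).

Our second superfield is a Lagrange multiplier $v_\rho$. It is analytic over the annulus and is defined modulo $v_0-\zeta^{-2}v_\infty$, where $v_0,v_\infty$ are analytic over the discs. This freedom is fixed algebraically by keeping only the powers $\zeta^{-1},\dots,\zeta^{-j-1}$ at order $j$. Each $v_\rho$ thus has $1,8,18,16,5$ components of weights $0,\dots,4$.

By (8), $\dim H^0(T'(-j))=\deg T'+(1-j)\operatorname{rk}T'$. Summing over even $j$, or over odd $j$, gives $8(\deg T'-\operatorname{rk}T')=8(k+3r)$ components. Together with $v$ there are $8(k+6r)$ bosons and as many fermions.

**The action.** For $F$ analytic over the annulus put
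$$I[F]=\int dt_0\oint\frac{d\zeta}{2\pi i}\int d^4\vartheta\,F .$$
This functional is supersymmetric, since the variation of $F$ is a total derivative in $t_0$ and $\vartheta$. It vanishes if $F$ extends over the first disc. If $F_\infty$ extends over the second disc and has homogeneous parts $F^{(j)}_\infty$ in its odd argument, expanding $t_\infty$ gives
$$\oint\frac{d\zeta}{2\pi i}\int d^4\vartheta\,\zeta^2F_\infty=\frac{d}{dt}\int d^4\vartheta\Big[-\vartheta^2F_\infty^{(2)}(\vartheta)+\tfrac12(\vartheta^2)^2\,\partial_{1/\zeta}\dot F^{(0)}_\infty\Big]_{\zeta=\infty}. \tag{9}$$
So $I[\zeta^2F_\infty]$ is a boundary term. We take
$$S=I\big[\tfrac12G(z_0)+\tfrac12G(z_\infty)+v_\rho\xi^\rho\big]. \tag{10}$$
This action is $Sp(2)$ invariant. The two charts in (6) are conjugate, so with the matching reality condition on $v$ it is real up to a constant phase.

**The equations of motion.** Serre duality pairs the weight $j$ components of $v$ perfectly with the weight $4-j$ components of $\xi$. Varying $v$ therefore gives $\xi=0$, order by order, and $z_0=z_\infty$ becomes an analytic section of $Y$.

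The remaining variation has the form $I[\beta(\delta z,\delta\xi)]$. Here $\beta$ is the differential of the integrand of (10) along the fibres of $Y'$. We claim that this variation vanishes exactly when
$$\beta=\beta_0-\zeta^2\beta_\infty \tag{11}$$
for one-forms $\beta_0,\beta_\infty$ analytic over the discs.

Sufficiency follows from (9). For necessity, suppose that the terms of order below $j$ have already been removed by subtracting an expression of this form. By (8), a variation starting at order $4-j$ has an arbitrary leading coefficient in $H^0(T'(j-4))$. By Serre duality, the order $j$ term of $\beta$ is then a coboundary in $T'^*(2-j)$, and can be removed too. The splitting (11) is unique, because $H^0(T'^*(2-j))=H^1(T'(j-4))^*=0$.

Write $\beta_0=\chi_0\cdot d\eta_0+v_0\cdot d\xi_0$, and similarly for $\beta_\infty$. The restriction of (11) to $d\xi=0$ is the second equation in (6). The $d\xi$ component determines the class of $v$. Solutions of (10) are therefore in bijection with analytic sections of $Z$. The bijection is local, and it preserves weights and supersymmetry.

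Every section of $Z$ near $\ell$ is a twistor line. An analytic section is thus a superfield $x(t,\theta)$ with $u^iD_{i\alpha}x\in u\otimes E$ for all $u$. This condition is $D_{i\alpha}x=\psi_\alpha^Ae_{iA}$. So (10) and (2) have the same solutions and the same on-shell transformations. The argument allows nilpotent parameters, so it also identifies the linearized solutions.

**Eliminating the auxiliary fields.** Give $\partial_t$ weight 2. The Lagrangian of (10) then has weight 4. At a vacuum, its Hessian on constant fluctuations pairs weight $j$ with weight $4-j$. The kernel consists of the constant linearized solutions, which are $\delta x$ in weight 0 and $\psi$ in weight 1.

Split the weight 0 fields as $(x,a_0)$, with the vacua at $a_0=0$. Split the weight 1 fields $Sp(2)$-invariantly as $(\psi,a_1)$, and call the other fields $a_2,a_3,a_4$. The Hessian pairs $a_j$ and $a_{4-j}$ nondegenerately.

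The equation of $a_4$ gives $a_0=0$, by the implicit function theorem. For $j\ge1$, the equation of $a_{4-j}$ has weight $j$. It is linear in $a_j$ with an invertible coefficient, and otherwise contains only $x,\psi,a_0,\dots,a_{j-1}$ and their derivatives. Hence the $a_j$ are eliminated one after another without integration. Their kinetic operator is triangular with constant invertible diagonal blocks, so its inverse is a differential operator.

After shifting the $a_j$ by their solutions we have $S=S'[x,\psi]+O(a^2)$. By weight,
$$S'=\int dt\Big[\tfrac12g'(\dot x,\dot x)-\tfrac12h'(\psi,\nabla_t\psi)+A'(\dot x,\psi,\psi)+R'(\psi,\psi,\psi,\psi)\Big],$$
with $g'$ and $h'$ symmetric.

**Identifying the reduced action.** The symplectic form on the space of solutions comes from the boundary term in $\delta S$. It is unchanged by the elimination of auxiliary fields. By (11) it equals, up to sign, the integral under $d/dt$ in (9) with $F_\infty=\delta\chi_\infty\wedge\delta\eta_\infty$, which is the pullback of $\omega$.

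For two constant fermionic modes, $F^{(2)}_\infty$ is proportional to $\vartheta^\alpha\vartheta^\beta\psi^A_\alpha\psi'_{\beta A}$. The Grassmann integral contracts $\alpha$ and $\beta$ with $\Omega$. Hence $h'=c\langle\,,\rangle$ for a numerical constant $c\ne0$. We divide $S$ by $c$.

Now $S'-S_X$ contains no $\nabla_t\psi$, and it is stationary on every solution of (2). Its $\psi$ equation holds for arbitrary initial values of $\dot x$ and $\psi$, so $A'=0$ and $R'=R$.

The difference of the two symplectic forms is invariant under (3), and at a vacuum it vanishes on fermionic modes. The linearized transformations send the mode $\delta x=tV$ to a fermionic mode, and send the fermionic modes onto all constant $\delta x$. The difference therefore vanishes between $tV$ and any constant $\delta x$. This says that $g'$ is the metric of $X$, so $S'=S_X$. Thus we have proved the following.

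> **Theorem 1.** An integrable polarization of degree $k$ gives, near every point of $X$, a covariant finite formulation with $8(k+6r)$ bosonic and as many fermionic components. For $n=1$ we have $T=\mathcal O(k+1)$, so the multiplet has $56+56$ components if $k=1$ and $8k+8k$ components if $k\ge3$.

## 3. Constructing a polarization from an off-shell model

Now take any covariant finite formulation. Linearize it at a vacuum $x$, complexify, and write $p$ for $\partial_t$. The supercharges and the kinetic operator $K(p)$ become polynomial matrices in $p$. At $p=1$ the fields form a graded Clifford module, so there are $8m+8m$ of them for some integer $m$.

We shall use supercharges of square zero, as is done in twisting [15]. Fix a unit vector $s\in\mathbb C^4$, and let $SU(2)'\subset Sp(2)$ be its stabilizer. This group also fixes the conjugate vector $\bar s$, and acts on the remaining two directions as a doublet. Put
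$$q(u)=u^is^\alpha Q_{i\alpha}.$$
Then $q(u)^2=0$, and $\{q(u),q'\}=p$ for a suitable combination $q'$ of the $\bar s^\alpha Q_{i\alpha}$. Both operators commute with $SU(2)'$.

Let $W_x$ be the multiplicity space of $SU(2)'$ doublets among the fields. The scalars $x$ are singlets, and $\psi$ contributes one copy of $E_x$. Thus
$$W_x=E_x\oplus W_x^{\rm aux}.$$
On $E_x$ the operator $K$ is a nonzero multiple of $p$ times the symplectic form. On $W^{\rm aux}_x$ it has a polynomial inverse.

**A Lagrangian subspace.** Consider the formal Laurent series $\mathcal W=W_x((p))$ and the power series $\Lambda=W_x[[p]]$. The quotient $\mathcal W/\Lambda$ is the space of fluctuations polynomial in time, with $p^{-j-1}$ corresponding to $t^j/j!$. The form
$$B(\phi,\phi')=\operatorname*{Res}_{p=0}\ \phi(-p)^TK(p)\,\phi'(p)$$
is nondegenerate on $\mathcal W$, and $\Lambda^\perp=\Lambda\oplus p^{-1}E_x$. On $\Lambda^\perp/\Lambda=E_x$, the space of constant fermionic modes, it is a nonzero multiple of the symplectic form.

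Since $p$ is invertible on $\mathcal W$, the relation $\{q,q'\}=p$ gives $\ker q(u)=\operatorname{im}q(u)$. Call this subspace $\mathcal N$. Invariance of the quadratic action gives $B(q\phi,\phi')=\pm B(\phi,q\phi')$ for fluctuations of definite parity. Hence $\mathcal N^\perp=\mathcal N$.

As in example (1), define
$$L_{x,u}=\{e\in E_x:\ p^{-1}e\in q(u)\mathcal W+\Lambda\}. \tag{12}$$
This is the image of $\mathcal N\cap\Lambda^\perp$ in $E_x$. Choose a $\mathbb C[[p]]$-basis of $\Lambda^\perp$ whose first half spans $\mathcal N$. The dual basis of $\Lambda$ shows that
$$(\mathcal N\cap\Lambda^\perp)^\perp=\mathcal N^\perp+\Lambda=\mathcal N+\Lambda .$$
Intersecting with $\Lambda^\perp$, we find $L_{x,u}^\perp=L_{x,u}$. So $L_{x,u}$ is Lagrangian for every $x$ and every $u\ne0$.

The group $Sp(2)$ acts transitively on the unit vectors $s$ and trivially on $E$. Therefore $L_{x,u}$ does not depend on $s$. Conjugation replaces $(u,s)$ by $(\bar u,\bar s)$, so $L_{x,\bar u}=\overline{L_{x,u}}$.

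**Dependence on $x$ and $u$.** If $p^{-1}e+\lambda\in\mathcal N$ with $\lambda\in\Lambda$, then this element equals $q\phi$ for $\phi=p^{-1}q'(p^{-1}e+\lambda)$. So poles of order at most two suffice in (12).

This makes (12) a finite linear system, whose coefficients are analytic in $x$ and linear in $u$. On a connected chart, solve it over the field of fractions and clear denominators. We obtain $\phi_b$ and $\kappa_b$, for $b=1,\dots,n$, analytic in $x$ and polynomial in $\zeta$, with
$$q(u)\phi_b\equiv p^{-1}\kappa_b\pmod\Lambda,\qquad \kappa_b\in E,\qquad \kappa_1\wedge\dots\wedge\kappa_n\not\equiv0. \tag{13}$$
The $\kappa_b$ span $L_{x,u}$ wherever they are independent.

**Holomorphy.** This step uses the nonlinear algebra. Take $e\in E_x$ and one odd constant $\epsilon$. Let $\sigma_\alpha$ be an $SU(2)'$-invariant covector with $s^\alpha\sigma_\alpha=1$. The constant background
$$x,\qquad \psi_\alpha=\epsilon\,\sigma_\alpha e,\qquad a=0$$
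is $SU(2)'$ invariant. It solves the equations of motion because $\epsilon^2=0$. By property 3, the nonlinear supercharge $u^is^\alpha Q_{i\alpha}$ moves it by $\epsilon\,u\otimes e$ in $x$, and leaves $\psi$ and $a$ unchanged.

On doublet fluctuations around this background, the supercharge acts as $q+\epsilon M(p)$ for some polynomial matrix $M$. The nonlinear supercharge squares to zero. The part of this identity linear in $\epsilon$ and in the fluctuations reads
$$\partial_{u\otimes e}\,q=\pm qM\pm Mq, \tag{14}$$
where the signs depend only on parity.

Choose a frame of $E$ whose connection form vanishes at $x$. A constant doublet fermion is a linearized solution around our background, again because $\epsilon^2=0$. By property 3 and (3), the doublet part of its variation vanishes. Hence $M(0)E_x=0$.

Now differentiate (13) along $u\otimes e$ and use (14). Modulo $\Lambda$,
$$p^{-1}\nabla_{u\otimes e}\kappa_b\equiv q\big(\partial_{u\otimes e}\phi_b\pm M\phi_b\big)\pm p^{-1}M(0)\kappa_b .$$
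The last term vanishes. Therefore
$$\nabla_{u\otimes e}\,\kappa_b\in L_{x,u}. \tag{15}$$
So $L$ is holomorphic on $Z$ wherever the $\kappa_b$ are independent.

Divide the components of $\kappa_1\wedge\dots\wedge\kappa_n$ by their greatest common divisor as polynomials in $\zeta$. For $x$ outside a proper analytic subset, the quotients are analytic and have no common zero on $\mathbb P^1$. They extend $L$ to all $u$. The Lagrangian property, reality and holomorphy persist by continuity, so we have a polarization.

**The degree.** Under $SU(2)'$ the irreducible 16-dimensional Clifford module $\Delta$ consists of eight singlets and four doublets. At $p=1$ the fields form $\Delta\otimes\mathcal V$, where $\mathcal V$ is a representation of $SU(2)'$ of dimension $m$. If $\mathcal V$ contains $m_1$ singlets, $m_2$ doublets and $m_3$ triplets, then
$$\dim W_x=4m_1+8m_2+4m_3\le4m .$$

The four $SU(2)'$-invariant supercharges act on $\mathcal W$ as two fermionic oscillators. Hence $\mathcal W\cong\Lambda^\bullet H\otimes\mathbb C((p))^l$ with $l\le m$, and $q(u)$ is exterior multiplication by $u$. The Plücker vector of $\mathcal N$ is therefore homogeneous of degree $l$ in $u$.

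Write this vector in a basis of $\Lambda^\perp$ and take its leading coefficient in $p$. For all but finitely many $[u]$, this coefficient is the Plücker vector of the image $\mathcal N_0$ of $\mathcal N\cap\Lambda^\perp$ in $\Lambda^\perp/p\Lambda^\perp$. So $\mathcal N_0$ extends to a subbundle of a trivial bundle on $\mathbb P^1$, with $\deg\mathcal N_0\ge-l$.

The projection to $E_x$ maps $\mathcal N_0$ generically onto $L$. Its kernel is a subsheaf of a trivial bundle and so has non-positive degree. Hence $\deg L\ge-l\ge-m$. Thus we obtain the converse of Theorem 1.

> **Theorem 2.** A covariant finite formulation with $8m+8m$ components determines a polarization of degree $k\le m$ on a dense open subset of its domain.

For $n=1$ the two theorems combine into the main result.

> **Theorem 3.** A hyper-Kähler four-manifold has covariant finite formulations near the points of a dense open set if and only if it has polarizations near the points of a dense open set. Suppose the least degree of a polarization on any open subset is $k\ge3$. Then the smallest covariant finite formulation on any open subset has exactly $8k+8k$ components.

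## 4. Applying the criterion

**Gibbons–Hawking metrics.** A nowhere vanishing triholomorphic Killing vector locally has a moment map $\eta$, which is a section of $\mathcal O(2)$ on $Z$. Its level sets give a polarization with $k=r=1$. Up to a phase, (7) becomes
$$\eta_0-\zeta^2\eta_\infty=\xi/\zeta .$$
The fields are those of the relaxed hypermultiplet [7], and (10) is a self-coupling of the kind studied in [8].

Let $y/\zeta$ be the lowest component of $v$. The other components of $v$ set all of $\xi$ to zero except its top component. By (9), that component is then a time derivative $\dot g$, where $g$ is the quantity that is constant in the $(\mathbf3,\mathbf8,\mathbf5)$ multiplet. So $I[v\xi]$ reduces to the term $y\dot g$ of [2], and (10) is an off-shell completion of that model.

**The need for auxiliary fermions.** Consider any finite formulation, covariant or not, with $2e$ auxiliary fermions. Their number is even because their block of $K(0)$ is antisymmetric and invertible. The following count is in the spirit of [10].

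For imaginary $p\neq0$, the matrix $iK(p)$ on the fermions is Hermitian. Its auxiliary block is nondegenerate for all $p$, and at $p=0$ it is $i$ times a real antisymmetric matrix. Up to overall sign, the signature of $iK(p)$ is therefore $(8n+e,e)$.

Let $q_1,\dots,q_8$ be the linearized real supercharges, with $\{q_b,q_c\}=2p\,\delta_{bc}$. By invariance of the action, the matrices $J_{bc}=q_bq_c/p$ preserve the Hermitian form. They generate a finite group, so the positive and negative subspaces can be chosen invariant. Each is a module over the even Clifford algebra, and hence 8 divides $e$.

Suppose that $e=0$. Then the $J_{bc}$ are Laurent polynomials in $p$ which are unitary on the imaginary axis, so they are constant. By (3), $q_b$ sends the solution $\delta x=tV$ to a constant fermion $\Gamma_bV$. In a suitable basis, $\Gamma_1,\dots,\Gamma_4$ map $TX$ to the first summand of $TX\oplus TX$ by $1,I_1,I_2,I_3$, where the $I_j$ are the complex structures. Likewise $\Gamma_5,\dots,\Gamma_8$ map it to the second summand.

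Since $J_{b1}q_1=q_b$, the anticommuting invertible matrices $\gamma_b=J_{b1}$, $b\geq2$, obey $\gamma_b\Gamma_1=\Gamma_b$. In particular,
$$\gamma_3\Gamma_1=\Gamma_1I_2,\qquad \gamma_6\Gamma_1=\Gamma_5I_1=\gamma_5\gamma_2\Gamma_1 .$$
Multiplying the second relation by $I_2$ on the right gives $\gamma_6\gamma_3\Gamma_1=\gamma_5\gamma_2\gamma_3\Gamma_1$. Multiplying it by $\gamma_3$ on the left gives the same equation with the opposite sign. This is a contradiction.

> **Proposition 4.** In every finite formulation the number of auxiliary fermions is a positive multiple of 16. In particular, no finite set of bosonic auxiliary fields takes the $N=8$ hypermultiplet of [2] off shell. That model needs at least $24+24$ components, and $56+56$ suffice locally.

**A metric without Killing spinors.** A Killing spinor of valence $j$ is a holomorphic section of $\mathcal O(j)$ on $Z$ which is not pulled back from $\mathbb P^1$. Every metric obtained from $\mathcal O(2j)$ multiplets has one [5,6]. We show that Theorem 1 goes beyond this class.

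Put $y=\eta_0/\zeta$ in the first chart and $y=\zeta\eta_\infty$ in the second. Glue the charts near $y=0$, $\chi=1$ by the time-one flow of
$$w=i\sum_{s\ge0}(\zeta^{\nu_s}+\zeta^{-\nu_s})\,y^{4^s}\big(y\partial_y-(4^s+1)\chi\partial_\chi\big),\qquad \nu_s=4^s-2^s. \tag{16}$$
The series converges over the annulus for $|y|<1/2$. The gluing preserves $\omega=\zeta\,d\chi\wedge dy$. It is compatible with the real structure $(y,\chi,\zeta)\mapsto(\bar y,\bar\chi,-1/\bar\zeta)$, which exchanges the charts.

The term $s=0$ makes the normal bundle of the line $y=0$, $\chi=1$ a non-split extension of $\mathcal O(2)$ by $\mathcal O$. It is therefore $\mathcal O(1)\oplus\mathcal O(1)$. By the twistor reconstruction theorem [13,16], the nearby real lines form a hyper-Kähler four-manifold. It belongs to the class with a triholomorphic homothety [17]. The curves $y=\mathrm{const}$ give a polarization of degree 1.

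Suppose there is a Killing spinor near this line. We may assume that it has even valence $2l$ and vanishes on the line. Divide it by $\zeta^l$, and expand it as $A=\sum A_j(\chi,\zeta)y^j$ and $B=\sum B_j(\chi,\zeta)y^j$ in the two charts. Then $A=e^wB$. The exponents of $\zeta$ in $A_j$ are at least $j-l$, and those in $B_j$ are at most $l-j$.

Let $B_b=A_b$ be the first nonzero coefficient. Its exponents lie in $[-l,l]$, and it depends on $\chi$ if $b=0$. Hence
$$C_s=\big(b-(4^s+1)\chi\partial_\chi\big)B_b$$
vanishes for at most one $s$. Choose $s\geq1$ with $C_s\ne0$ and $2^s>2l+b$. Put $\mu=1-2^{1-s}$ and $J=b+4^s$.

The terms of (16) with index below $s$ change the exponent of $\zeta$ by at most $\mu$ per power of $y$. By induction, the exponents in $B_j$ have modulus at most $l+\mu j$ for $j<J$. At order $J$ we get
$$A_J-B_J=i(\zeta^{\nu_s}+\zeta^{-\nu_s})C_s+\big(\text{terms with exponents of modulus}\le l+\mu J\big).$$
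The exponents in $\zeta^{\nu_s}C_s$ lie strictly between $l+\mu J$ and $J-l$. They occur nowhere else in this equation, which is a contradiction.

> **Proposition 5.** Near its base point, the metric defined by (16) has a covariant finite formulation with $56+56$ components. It has no Killing spinor there, and hence no triholomorphic Killing vector.

**Compact targets.** Let $X$ be compact, of any dimension, with a covariant finite formulation on all of $X$. Cover $X$ by finitely many charts. For all but finitely many $[u]$, the product $\kappa_1\wedge\dots\wedge\kappa_n$ in (13) does not vanish identically on any chart.

In a holomorphic frame, the ratios of its components are quotients of real-analytic functions. By (15) they are holomorphic where defined. Such a quotient is meromorphic: after complexification it is independent of the antiholomorphic coordinates, which can be frozen at a generic value. So $L$ defines a saturated coherent subsheaf $\mathcal L_u\subset T^{1,0}_uX$ of rank $n$.

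We now choose a generic complex structure, as in [18]. To a class in $H^2(X,\mathbb Z)$ assign the vector in $\mathbb R^3$ of its $L^2$ products with the three Kähler forms. If the class has type $(1,1)$ for $[u]\in S^2$, this vector is parallel to $[u]$, and it vanishes exactly when the degree does. There are only countably many such vectors. We can therefore choose $u$ so that $\deg\mathcal L_u=0$.

The tangent bundle is Hermitian–Einstein of degree zero. In such a bundle a saturated subsheaf of degree zero is a parallel subbundle [19]. Hence $E=L\oplus\bar L$, with both summands parallel and Lagrangian. The curvature is a totally symmetric tensor $R_{ABCD}$, and it vanishes whenever two of its arguments lie in the same summand. So it vanishes identically.

> **Proposition 6.** A compact hyper-Kähler manifold with a global covariant finite formulation is flat. In particular, K3 has none.

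**Generic local metrics.** Let $n=1$. The symmetrized covariant derivatives of the Weyl spinor at a point, up to order $N$, take values in a real vector space $\mathcal J_N$ of dimension
$$\sum_{j=0}^N(j+1)(j+5)>N^3/3 .$$

Suppose there is a polarization of degree $k$ near the point. These derivatives are then determined by a frame and by the Taylor coefficients of $f$ and $G$ in (6), up to order $N+4$ in $\eta_0$. The order $j$ coefficients are cocycles for $\mathcal O((k+1)(1-j))$ and $\mathcal O(2-(k+1)j)$. Changes of coordinates in the two charts reduce each of them, order by order, to at most $(k+1)j$ fixed Laurent monomials.

This leaves $O(N^2)$ parameters for fixed $k$. The element of $\mathcal J_N$ depends on them semialgebraically, because the twistor lines are found order by order from finite linear systems. Taking $N$ large, we obtain a nonzero polynomial $P_k$ on $\mathcal J_N$ which vanishes wherever a polarization of degree $k$ exists. By analyticity, if this happens on an open subset, then $P_k$ vanishes on all of $X$.

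Now glue $\mathcal O(1)\oplus\mathcal O(1)$ by the flow of a Hamiltonian $h$ which obeys the reality condition and vanishes to fourth order on the zero section [16]. Bounded holomorphic $h$ on a fixed domain form a Banach space, and each gives a germ of a hyper-Kähler metric. The degree $j+4$ part of $h$ defines a class in $\mathrm{Sym}^{j+4}E\otimes H^1(\mathcal O(-j-2))$. By Penrose's contour formula, this class shifts the $j$-th symmetrized derivative of the Weyl spinor at the base point isomorphically, and it does not affect the lower ones.

So the map from $h$ to $\mathcal J_N$ is onto, and each $P_k$ is a nonzero continuous polynomial in $h$. By Baire's theorem, all the $P_k$ are nonzero on a residual set. Theorem 2 then gives our last statement.

> **Proposition 7.** For a residual set of twistor gluing Hamiltonians, the resulting hyper-Kähler four-metric has no covariant finite formulation on any open subset.

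## Conclusion

A covariant finite set of auxiliary fields for the $N=8$ σ-model determines a polarization of the twistor space, and an integrable polarization determines such a set. For four-dimensional targets this characterizes, near generic points, the metrics which can be taken off shell covariantly with finitely many fields. The class contains the Gibbons–Hawking models of [2] and is strictly larger than the class given by $\mathcal O(2j)$ multiplets. Generic local metrics lie outside it, and K3 has no global formulation of this kind. By dimensional reduction, the negative results also apply to Lorentz-covariant formulations with unconstrained component fields in six dimensions.

Three questions remain open. For $k=1$ we have only placed the minimal multiplet between $24+24$ and $56+56$ components. For $n>1$ we do not know whether the polarization of Theorem 2 must be integrable, so the necessary and the sufficient condition may differ there. Finally, only Proposition 4 is proved without $Sp(2)$ covariance. We have not excluded further finite formulations with a smaller symmetry, such as the rotation group left by reduction from four dimensions.
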